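# Zero–full laws for shrinking targets in arbitrary real bases and for expanding toral endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a zero–full law for the Hausdorff measure of shrinking target sets of $T_{\beta_1}\times\dots\times T_{\beta_d}$. It holds for all real bases $\beta_i>1$, all dimension functions, and a class of targets that includes rectangles, hyperbolic regions and convex sets. In dimension $d\ge2$, the law for rectangles was known only for integer bases and restricted dimension functions. The method also gives a zero–full law, and an explicit dimension formula, for every expanding integer matrix acting on the torus.

## 1. Introduction

Let $|\cdot|$ be the maximum norm on $\mathbb R^d$, let $\mathbf B=[-1,1]^d$ and $B(x,r)=x+r\mathbf B$, and let $\lambda$ be Lebesgue measure. A *dimension function* is a nondecreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. We always write
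$$g(r)=f(r)/r^d .$$
A Borel set $W$ is *$f$-full* if $\mathcal H^f(W\cap\Omega)=\mathcal H^f(\Omega)$ for every open $\Omega\subset(0,1)^d$. We abbreviate "for infinitely many $n$" to "i.o."

For $\beta>1$ let $T_\beta x=\beta x \bmod 1$ on $[0,1)$. Given $\beta_1,\dots,\beta_d>1$, put
$$T=T_{\beta_1}\times\dots\times T_{\beta_d},\qquad D=\operatorname{diag}(\beta_1,\dots,\beta_d).$$

### 1.1. Known results

Coons, Hussain and Wang [1] proved that, if $f(r)/r$ is monotonic, then $\{x:|T_\beta^nx-y|<\psi(n)\text{ i.o.}\}$ has zero or full $\mathcal H^f$-measure according as $\sum\beta^nf(\psi(n)\beta^{-n})$ converges or diverges.

The strongest extension known to us is due to He [3]. He replaces $y$ by a Lipschitz function of $x$, and for $d\ge2$ he proves zero–full laws for two families.

* **Weighted sets** $\{x:|T_{\beta_i}^nx_i-h_i(x_i)|<\psi_i(n)\ (1\le i\le d)\text{ i.o.}\}$. Here all $\beta_i$ must be *integers*, $g$ must be nonincreasing, and $f(r)/r^k$ must be monotonic for $1\le k<d$. He remarks that his method does not extend to non-integer bases.
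* **Multiplicative sets** $\{x:\prod_i|T_{\beta_i}^nx_i-h_i(x_i)|<\psi(n)\text{ i.o.}\}$. Here the bases are real, but $f(r)/r^{d-1}$ must decrease to $0$ as $r\to0$, and $f(r)/r^s$ must be nonincreasing for some $s<d$.

For real bases, the Hausdorff dimension is known for rectangular targets [11, 12] and for parallelepipeds [5]. The mass transference principles of [4, 14] give infinite Hausdorff measure when the terms of the relevant series do not tend to zero; see the discussion in [3].

For non-diagonal integer matrices the problem goes back to Hill and Velani [6]. Dimension bounds, and formulas for various classes of matrices, appear in [6, 8, 9, 11]; see the survey [7]. We know of no convergence–divergence criterion for Hausdorff measures that covers all expanding integer matrices.

### 1.2. The main theorem

Let $h_n:[0,1]^d\to[0,1]^d$ be maps with a common Lipschitz constant $L$. Each coordinate of $h_n$ may depend on all the variables. Let $E_n\subset\mathbf B$ be nonempty open sets, each of one of the following types.

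* **Solid:** if $y\in E_n$ and $|y_i'|\le|y_i|$ for all $i$, then $y'\in E_n$.
* **Convex:** $E_n$ is convex, and $h_n(x)+E_n\subset[0,1]^d$ for all $x$.

No monotonicity in $n$ is assumed. Put
$$A_n=\{x\in[0,1)^d:T^nx-h_n(x)\in E_n\},\qquad W=\limsup A_n .$$
Define
$$F_n(r)=f(r)\prod_{i=1}^d\min(\beta_i^n,r^{-1})=g(r)\prod_{i=1}^d\min(1,r\beta_i^n),$$
$$c_n=\inf\Big\{\sum_kF_n(r_k):\ D^{-n}E_n\subset\bigcup_kB(x_k,r_k),\ 0<r_k\le1\Big\}.$$

**Theorem A.** *For all real $\beta_1,\dots,\beta_d>1$ and every dimension function $f$:*

* *if $\sum c_n<\infty$, then $\mathcal H^f(W)=0$;*
* *if $\sum c_n=\infty$, then $W$ is $f$-full.*

In the standard cases the series is explicit. We say that a set *obeys the zero–full law* with a given series if it is $\mathcal H^f$-null when the series converges and $f$-full when it diverges.

**Corollary 1 (weighted targets).** *Let $0<\psi_i(n)\le1$. For all real bases and every $f$, the set $\{x:|T_{\beta_i}^nx_i-h_{n,i}(x)|<\psi_i(n)\ (1\le i\le d)\text{ i.o.}\}$ obeys the zero–full law with series*
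$$\sum_n\ \inf_{0<r\le1}\ g(r)\prod_{i=1}^d\min\big(1,\psi_i(n)+r\beta_i^n\big).$$

This removes both the integrality hypothesis and all the monotonicity hypotheses on $f(r)/r^k$ from He's weighted theorem. For $d=1$ and nonincreasing $g$, the $n$th term is comparable to $\min(1,\beta^nf(\psi(n)\beta^{-n}))$, which recovers the theorem of [1].

**Corollary 2 (convex targets).** *Let $E_n\subset(0,1)^d$ be nonempty open convex sets, and let $s_{n,1},\dots,s_{n,d}$ be the semi-axes of the John ellipsoid of $D^{-n}E_n$. For every $f$, the set $\{x:T^nx\in E_n\text{ i.o.}\}$ obeys the zero–full law with series*
$$\sum_n\ \inf_{0<r\le1}\ F_n(r)\prod_{i=1}^d(1+s_{n,i}/r).$$

This upgrades the dimension theorem of [5] to a measure criterion.

Theorem A also applies to multiplicative targets for every $f$. Near dimension $d$, a range not covered by [3], a logarithmic factor appears.

**Corollary 3 (multiplicative targets).** *Let $b=\max\beta_i$ and $0<\psi(n)\le1/2$. Suppose that $g$ is nonincreasing and $g(r^2)\ll g(r)$ on $(0,1]$; for example, $f(r)=r^d\log^a(1/r)$ near $0$, with $a\geq0$. Then $\{x:\prod_i|T_{\beta_i}^nx_i-h_{n,i}(x)|<\psi(n)\text{ i.o.}\}$ obeys the zero–full law with series*
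$$\sum_n\psi(n)\Big(\log\frac1{\psi(n)}\Big)^{d-1}g\big(\psi(n)b^{-n}\big).$$

### 1.3. Toral endomorphisms

Let $M$ be an integer $d\times d$ matrix whose eigenvalues all have modulus greater than $1$. Let $\pi:\mathbb R^d\to\mathbb T^d$ be the projection, and identify $\mathbb T^d$ with $[0,1)^d$. For $z_n\in\mathbb T^d$ and $0<\psi(n)\le1$, put
$$W_M=\{x\in\mathbb T^d:\operatorname{dist}(M^nx,z_n)<\psi(n)\text{ i.o.}\},\qquad v_n(r)=\lambda\big(\pi(\psi(n)\mathbf B+rM^n\mathbf B)\big).$$
Factor the characteristic polynomial of $M$ as $p_1\cdots p_k$, with each $p_j$ monic and irreducible over $\mathbb Q$. Repetitions are allowed.

**Theorem B.** *Suppose that $g$ is nonincreasing and $\sum_{j\ge0}1/g(2^{-j})<\infty$. (This includes $f(r)=r^s$ for $0<s<d$.)*

1. *$W_M$ obeys the zero–full law with series $\sum_n\inf_{0<r\le1}g(r)v_n(r)$.*
2. *If $M$ is diagonalizable over $\mathbb C$, then*
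$$v_n(r)\asymp\prod_{j=1}^k\min\Big(1,\prod_{p_j(\xi)=0}\big(\psi(n)+r|\xi|^n\big)\Big).$$
*For general $M$ this holds up to factors $n^{O(1)}$, uniformly in $r$.*
3. *If $\tau=\liminf_n\frac{-\log\psi(n)}n<\infty$, then for every such $M$,*
$$\dim_HW_M=d-\sup_{\rho>0}\frac1\rho\sum_{j=1}^k\max\Big(0,\sum_{p_j(\xi)=0}\min(\tau,\rho-\log|\xi|)\Big).$$

**Method.** We place a Frostman measure $\mu_n$ on each $A_n$. The main new step (Lemma 6) leads to the fact that, seen from a $\mu_n$-typical point, all the *earlier* measures in a block of indices together look like a measure of bounded density. This one-sided information is enough to add the measures together (Lemma 2). It requires no lattice structure of the preimages, which is why non-integer bases can be treated.

Implied constants may depend on $d$, $L$, $f$ and the bases (or $M$), but on nothing else.

## 2. Three general lemmas

In Lemmas 1 and 2, $g$ is nonincreasing. In particular $f(2r)\le2^df(r)$.

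The first lemma is a variant of He's content criterion [4], which builds on Falconer's large intersection classes [2]. We give a short proof of the form we need.

**Lemma 1.** *Let $O_n\subset\mathbb R^d$ be open and let $\kappa>0$. Suppose that for every closed cube $Q\subset(0,1)^d$ and every $N$ there is an absolutely continuous measure $\mu$, carried by $Q\cap\bigcup_{n\ge N}O_n$, such that*
$$\mu(Q)\ge\kappa\lambda(Q),\qquad \mu(B(x,r))\le f(r)\quad(x\in\mathbb R^d,\ 0<r\le1).$$
*Then $\limsup O_n$ is $f$-full.*

*Proof.* Let $\Omega\subset(0,1)^d$ be nonempty and open. Cover $\Omega\cap\limsup O_n$ by open balls $V_j$ of radii $r_j\le1$ with $\sum f(r_j)<\infty$. We claim that $X=\Omega\setminus\bigcup V_j$ is Lebesgue null.

Suppose not, and let $Y\subset X$ be the support of $\lambda|_X$ in $\Omega$. It is nonempty and locally compact, and $\lambda(X\setminus Y)=0$. We show that each $\bigcup_{n\ge N}O_n$ meets $Y$ in a dense subset. Baire's theorem then gives an uncovered point of $\Omega\cap\limsup O_n$, a contradiction.

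Let $\Omega'\subset\Omega$ be an open set meeting $Y$, so that $\lambda(X\cap\Omega')>0$. The function $u=\sum_j g(r_j)1_{V_j}$ is integrable and vanishes on $X$. By Lebesgue's differentiation theorem there is $x\in X\cap\Omega'$ with
$$\int_{B(x,3\rho)}u\,d\lambda=o(\rho^d)\qquad(\rho\to0).$$
Take $\rho$ small and $Q=B(x,\rho)\subset\Omega'$. A ball $V_j$ meeting $Q$ with $r_j>\rho$ would contribute at least $g(1)\rho^d$ to this integral, which is impossible. Hence every $V_j$ meeting $Q$ lies in $B(x,3\rho)$. The measure $\mu$ associated with $Q$ and $N$ therefore satisfies
$$\mu\Big(\bigcup V_j\Big)\le\sum_{V_j\cap Q\ne\emptyset}f(r_j)\le\int_{B(x,3\rho)}u\,d\lambda<\kappa\lambda(Q).$$
So $\mu(X)>0$, and $\mu(Y)>0$ by absolute continuity. Thus $Y\cap\Omega'$ meets $\bigcup_{n\ge N}O_n$, and the claim follows.

If $g$ is bounded, the claim applies to all covers of finite total volume. Then $\limsup O_n$ has full Lebesgue measure in $\Omega$, which suffices because $\mathcal H^f\le C\lambda$.

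If $g$ is unbounded, the claim shows that every cover with radii at most $\delta$ has $\sum f(r_j)\ge2^{-d}g(\delta)\lambda(\Omega)$. Letting $\delta\to0$ gives infinite Hausdorff measure. ∎

**Lemma 2.** *Let $S\subset\mathbb N$ be finite. For $n\in S$ let $\mu_n$ be a measure and $G_n$ a Borel set, in $\mathbb R^d$ or $\mathbb T^d$, such that*
$$\sum_{m\in S,\ m\le n}\mu_m(B(x,r))\le Cf(r)\qquad(x\in G_n,\ 0<r\le1).$$
*Then $\mu=\sum_{n\in S}\mu_n|_{G_n}$ satisfies $\mu(B(x,r))\le2^dCf(r)$ for all $x$ and all $0<r\le1$.*

*Proof.* Cover the ball by $2^d$ cubes of side $r$. If such a cube $R$ has $\mu(R)>0$, let $n$ be the largest index for which $G_n$ meets $R$, and pick $x'\in G_n\cap R$. Then $\mu(R)\le\sum_{m\le n}\mu_m(B(x',r))\le Cf(r)$. ∎

The next estimates are standard inequalities of Rogers–Shephard type. "Symmetric" means symmetric about $0$, and $\lambda_P$ denotes normalized Lebesgue measure on $P$.

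**Lemma 3.** *For compact symmetric sets $X,Y$ in $\mathbb R^d$ or $\mathbb T^d$, and any $x$,*
$$\lambda(X\cap(x+Y))\,\lambda(X+Y)\le\lambda(X+X)\,\lambda(Y+Y).\tag{1}$$
*For symmetric convex bodies $P,K\subset\mathbb R^d$,*
$$\lambda_P(y+K)\le4^d\frac{\lambda(K)}{\lambda(P+K)}1_{P+K}(y),\tag{2}$$
$$\lambda_{2P}(y+2K)\ge4^{-d}\frac{\lambda(K)}{\lambda(P+K)}1_{P+K}(y).\tag{3}$$

*Proof.* If $a\in X$, $b\in Y$ and $s\in X\cap(x+Y)$, then $a+s\in X+X$ and $b+x-s\in Y+Y$. Thus $1_{X+X}*1_{Y+Y}\ge\lambda(X\cap(x+Y))$ on $x+X+Y$. Integrating gives (1), and (2) follows.

For (3), write $y=p+k$ with $p\in P$, $k\in K$. Then $2P\cap(y+2K)\supset p+(P\cap K)$. Also, each set $P\cap(z+K)$ lies in a translate of $2(P\cap K)$. Integrating over $z\in P+K$ gives $\lambda(P)\lambda(K)\le2^d\lambda(P\cap K)\lambda(P+K)$. These two facts give (3). ∎

## 3. Theorem A: preparations and convergence

Put $\Delta=\det D$ and $\theta=1/\min\beta_i<1$.

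### 3.1. Cylinders

A level-$n$ cylinder of $T_\beta$ is a nonempty set of points sharing their first $n$ digits. It is an interval, which $T_\beta^n$ maps with slope $\beta^n$ onto some $[0,t)$ with $t\le1$. It is *full* if $t=1$.

Cylinders of $T$ are products of one-dimensional cylinders of the same level, and are full if all factors are. On a level-$n$ cylinder $I$ with lower corner $x_I$, we have $T^nx=D^n(x-x_I)$.

The following is a local form of known counting estimates; see [13] and [3, §2].

**Lemma 4.** *Let $Q\subset[0,1]^d$ be a cube. For $n\ge n_0(Q)$, the number of level-$n$ cylinders meeting $Q$ is $\ll\Delta^n\lambda(Q)$, and the number of full ones contained in $Q$ is $\gg\Delta^n\lambda(Q)$.*

*Proof.* It suffices to treat $d=1$. Approximating $Q$ from inside and outside, it suffices to count cylinders in a union $J$ of level-$k$ cylinders.

Let $N_n$ and $N_n^*$ count all, and full, level-$n$ cylinders in $J$. Each cylinder has at most one non-full child, and each full cylinder has a full child. Hence
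$$\beta^n\lambda(J)\le N_n\le N_k+\sum_{k<j\le n}N_j^*,\qquad N_j^*\le\beta^j\lambda(J),\qquad N_j^*\le N_{j+1}^*.$$
The upper bound follows. For fixed $p$ and large $n$ we also get
$$\beta^n\lambda(J)\le N_k+pN_n^*+\frac{\beta^{n-p+1}}{\beta-1}\lambda(J).$$
Choosing $p=p(\beta)$ large gives the lower bound. ∎

Extend $h_n$ to $\mathbb R^d$ by composing it with the coordinatewise nearest-point projection onto $[0,1]^d$. This preserves its range and Lipschitz constant. From now on $n$ is so large that $L\theta^n\le1/16$. Then
$$\Phi_n(x)=x-D^{-n}h_n(x)$$
is a homeomorphism of $\mathbb R^d$, and $\Phi_n$ and $\Phi_n^{-1}$ are $2$-Lipschitz. For a level-$n$ cylinder $I$, define on $\mathbb R^d$
$$\Psi_I(x)=D^n(x-x_I)-h_n(x)=D^n(\Phi_n(x)-x_I).$$
Then $A_n\cap I=I\cap\Psi_I^{-1}(E_n)$, and
$$\Psi_I(B(x,r))\subset\Psi_I(x)+2rD^n\mathbf B.\tag{4}$$

### 3.2. The convergence case

Let $X_n$ be the set of lower corners of level-$n$ cylinders. Then $\Phi_n(A_n)\subset X_n+D^{-n}E_n$. The set $X_n$ is a product of subsets of $[0,1]$ of cardinalities $O(\beta_i^n)$. So, for $r\le1$, the set $\Phi_n^{-1}(X_n+B(x,r))$ can be covered by $O(\prod_i\min(\beta_i^n,1/r))$ cubes of diameter $r$.

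Consequently the Hausdorff content satisfies $\mathcal H^f_\infty(A_n)\ll c_n$. If $\sum c_n<\infty$, then $\mathcal H^f_\infty(W)=0$, and hence $\mathcal H^f(W)=0$.

### 3.3. Reductions for the divergence case

**We may assume that $g$ is nonincreasing.** If $\liminf_{r\to0}g(r)=0$, then $\mathcal H^f$ vanishes on $\mathbb R^d$ and there is nothing to prove. Otherwise put
$$g^*(r)=\inf_{s\le r}g(s),\qquad f^*(r)=r^dg^*(r)=\inf_{0<t\le1}t^{-d}f(tr).$$
Then $f^*\le f$ is a dimension function, and subdividing cubes shows that $\mathcal H^{f^*}\asymp\mathcal H^f$. So $f$-fullness and $f^*$-fullness coincide. Both mean infinite measure in every nonempty open set if $g^*$ is unbounded, and full Lebesgue measure otherwise.

For $s\le r$, the set $B(x,r)\cap D^{-n}\mathbf B$ is covered by $O\big(\prod_i\max(1,\min(r,\beta_i^{-n})/s)\big)$ balls of radius $s$. Their total $F_n$-cost is $\ll g(s)\prod_i\min(1,r\beta_i^n)$. Taking the infimum over $s$ gives $c_n(f)\ll c_n(f^*)$. So we may replace $f$ by $f^*$.

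**We may assume that each convex-type $E_n$ is the interior of a symmetric parallelepiped.** Translating $E_n$ does not change $c_n$, and dilating it by a fixed factor changes $c_n$ by a bounded factor. By John's theorem there are a point $e_n$ and a symmetric parallelepiped $P_n$ with
$$e_n+P_n\subset E_n\subset e_n+C_dP_n.$$
Replace $h_n$ by $h_n+e_n$ and $E_n$ by the interior of $P_n$. This shrinks $W$, and preserves both the hypotheses and the divergence of the series.

We record a formula that holds whenever $E_n$ is a convex set, for any $f$:
$$c_n\asymp\inf_{0<r\le1}F_n(r)\,r^{-d}\lambda(D^{-n}E_n+r\mathbf B).\tag{5}$$
For the upper bound, cover $D^{-n}E_n$ by the balls of radius $r$ centred at a maximal $r$-separated subset. For the lower bound, put $P'=D^{-n}P_n$ and apply the estimate $\lambda_{P'}(B(x,r))\ll r^d/\lambda(P'+r\mathbf B)$ from (2) to each ball of a cover of $P'$.

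### 3.4. A measure on the target

Put $a_n=\min(1,c_n)$.

**Lemma 5.** *There is a measure $\nu_n$ of mass $a_n$, carried by $E_n$, with the following properties.*

1. *$\nu_n(y+rD^n\mathbf B)\ll F_n(r)$ for all $y$ and all $0<r\le1$.*
2. *$\nu_n\le\sum_\alpha w_\alpha\lambda_{P_\alpha}$, where $w_\alpha\ge0$, $\sum w_\alpha\ll a_n$, and the $P_\alpha$ are countably many symmetric parallelepipeds with the same $d$ edge directions. These data may depend on $n$.*
3. *In the solid case, $\nu_n$ is carried by $\frac14\mathbf B$ and gives equal mass to each orthant.*

*Proof.* In the convex case take $\nu_n=a_n\lambda_{P_n}$ and use (2) and (5).

In the solid case we begin with Frostman's dyadic construction. Solidity gives $\frac12\overline{E_n}\subset E_n$. So $Y=\frac1{16}D^{-n}\overline{E_n}$ is a compact subset of the open set $\frac18D^{-n}E_n$. Choose $k$ so large that $2^{-k}\le\min_i\beta_i^{-n}$ and all dyadic cubes of side $2^{-k}$ meeting $Y$ lie in this open set.

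Spread mass $F_n(2^{-k})$ uniformly on each of these cubes. Then, for $j=k-1,\dots,0$ in turn, on every dyadic cube of side $2^{-j}$ whose mass exceeds $F_n(2^{-j})$, scale the measure down to that mass.

At the end, every dyadic cube of side $r\in[2^{-k},1]$ has mass at most $F_n(r)$, and each point of $Y$ lies in one for which equality holds. The maximal such cubes are disjoint and cover $Y$, so the total mass is $\gg c_n$. The upper bound persists for $r<2^{-k}$, because there $F_n(r)/r^d=\Delta^ng(r)$ is nonincreasing. Since $F_n(r')\ll F_n(r)$ for $r/2\le r'\le r$, every ball of radius $r\le1$ has mass $\ll F_n(r)$.

Push this measure forward by $D^n$, normalize its mass to $a_n$, and average it over all changes of sign of the coordinates. We obtain an absolutely continuous measure on $\frac18E_n$ with properties 1 and 3.

Now partition each axis, minus the origin, into the intervals $\pm(2^{-j-1},2^{-j}]$. Define $\nu_n$ by spreading the mass of each product cell uniformly over that cell. A cell meeting $\frac18E_n$ lies in $\frac14E_n$. So $\nu_n$ is carried by $E_n$ and has property 3. Each cell occupies the fraction $4^{-d}$ of the smallest symmetric coordinate box containing it, which gives property 2.

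To check property 1, perform the spreading one coordinate at a time. Consider a coordinate box $J\times R$, where $J$ is an interval of length $\ell$ in the coordinate being treated. Suppose that all its translates have mass at most $H$ before this step. After the step, its mass has two parts.

* Partition intervals of length at most $\ell$ that meet $J$ lie in the concentric interval of length $3\ell$. Together they contribute at most $3H$.
* At most two longer intervals meet $J$. One of length $\ell'$ contributes at most $(\ell/\ell')\lceil\ell'/\ell\rceil H\le2H$.

Thus property 1 survives with a loss of at most $7^d$. ∎

## 4. Theorem A: divergence

Assume $\sum a_n=\infty$. We verify the hypothesis of Lemma 1 for the interiors of the sets $A_n$. Fix a closed cube $Q\subset(0,1)^d$. All indices below are large in terms of $Q$, but no implied constant depends on $Q$.

### 4.1. The measures $\mu_n$

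Let $\mathcal F_n$ be the family of full level-$n$ cylinders in $Q$, and define
$$\mu_n(Y)=\Delta^{-n}\sum_{I\in\mathcal F_n}\nu_n\big(\Psi_I(Y\cap I^\circ)\big).$$
This measure is absolutely continuous and is carried by $Q\cap A_n^\circ$. We claim that
$$2^{-d}a_n\lambda(I)\le\mu_n(I)\le a_n\lambda(I)\qquad(I\in\mathcal F_n).\tag{6}$$

The upper bound is clear. For the lower bound, note that $x=\Psi_I^{-1}(e)$ lies in $I^\circ$ exactly when $D^n(x-x_I)=e+h_n(x)\in(0,1)^d$. In the convex case this holds for all $e\in E_n$.

In the solid case let $|e|\le1/4$. Then $|x-x_I|\le2\theta^n$, so $|h_n(x)-h_n(x_I)|\le1/8$. The condition therefore holds whenever $e$ lies in the orthant given by $e_i>0$ if $h_{n,i}(x_I)\le1/2$, and $e_i<0$ otherwise. This proves (6).

By Lemma 4, there is $\kappa>0$, independent of $Q$, such that
$$\mu_n(Q)\ge3\kappa a_n\lambda(Q).\tag{7}$$
A ball of radius $r$ meets $O(\prod_i\max(1,r\beta_i^n))$ full cylinders. So (4) and Lemma 5 give
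$$\mu_n(B(x,r))\ll\Delta^{-n}F_n(r)\prod_i\max(1,r\beta_i^n)=f(r)\qquad(0<r\le1).\tag{8}$$
Finally, define the boxes
$$R_n(r)=r\mathbf B+D^{-n}\mathbf B,$$
which increase with $r$. A level-$n$ cylinder meeting $x+tR_n(r)$ lies in $x+(t+1)R_n(r)$. Hence, by (6),
$$\mu_n(x+tR_n(r))\le(t+1)^da_n\lambda(R_n(r))\qquad(t>0).\tag{9}$$

### 4.2. The key estimate

Put $t=4+12L$.

**Lemma 6.** *There are absolutely continuous measures $\sigma_m$, of mass $\ll a_m\lambda(Q)$, with the following property. Let $m<n$ and suppose that*
$$\eta=\eta_{m,n}:=(\theta^{n-m}+\theta^m)^{1/2}\le1.$$
*Then there is a Borel set $X_{m,n}$ with $\mu_n(X_{m,n})\ll\eta\, a_n\lambda(Q)$ such that*
$$\mu_m(B(x,r))\ll r^d\,\frac{\sigma_m(x+tR_n(r))}{\lambda(R_n(r))}\qquad(x\in Q\setminus X_{m,n},\ 0<r\le1).$$

*Proof.* Let $w_\alpha,P_\alpha$ be the data of Lemma 5 for $\nu_m$. For $I\in\mathcal F_m$ define the affine map $\widetilde\Psi_I(x)=D^m(x-x_I)-h_m(x_I)$, and put
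$$\sigma_m(Y)=\Delta^{-m}\sum_{I\in\mathcal F_m}\sum_\alpha w_\alpha\,\lambda_{tP_\alpha}\big(\widetilde\Psi_I(Y)\big).$$
Its mass is $\ll a_m\lambda(Q)$.

**Step 1: the exceptional set.** Let $\mathcal V$ consist of the $d$ edge directions of the $P_\alpha$ and the $d$ coordinate directions. Let $\mathcal P$ be the family of linear hyperplanes spanned by $d-1$ members of $\mathcal V$. (For $d=1$ its only member is $\{0\}$.) It has $O(1)$ members.

For $x\in Q$ let $J$ be the level-$m$ cylinder containing $x$, full or not. We put $x$ in $X_{m,n}$ if

* $x+\eta D^{-m}\mathbf B\not\subset J$, or
* $\Psi_J(x)+\eta\mathbf B$ meets a member of $\mathcal P$.

Use the coordinates $D^m(x-x_J)\in[0,1]^d$ on $J$. Since $h_m$ varies by at most $L\theta^m\le L\eta$ on $J$, the set $X_{m,n}\cap J$ lies within $O(\eta)$ of $O(1)$ affine hyperplanes in these coordinates. The level-$n$ cylinders in $J$ have diameter at most $\theta^{n-m}\le\eta$ in the same coordinates. So those that meet $X_{m,n}$ have total volume $\ll\eta\Delta^{-m}$ in the original coordinates. Summing over $J$, by Lemma 4 and (6), gives $\mu_n(X_{m,n})\ll\eta a_n\lambda(Q)$.

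**Step 2: contributing pairs.** Fix $x\in Q\setminus X_{m,n}$, with its cylinder $J$, and fix $r$. Put
$$K=2rD^m\mathbf B,\qquad Z_\alpha=P_\alpha+K.$$
Say that $(I,\alpha)$ *contributes* if $I\in\mathcal F_m$ meets $B(x,r)$ and $\Psi_I(x)\in Z_\alpha$. By (4), Lemma 5 and (2),
$$\mu_m(B(x,r))\ll\Delta^{-m}\sum_{(I,\alpha)\text{ contributes}}w_\alpha\frac{\lambda(K)}{\lambda(Z_\alpha)}.\tag{10}$$

We claim that for each contributing pair,
$$\eta^2\mathbf B\subset2Z_\alpha.\tag{11}$$
Consider $v=\Psi_J(x)-\Psi_I(x)=D^m(x_I-x_J)$. If $r\beta_i^m\le\eta$, then the $i$th side of $B(x,r)$ lies in the $i$th side of $J$. In that case $I$ and $J$ have the same $i$th side, and $v_i=0$. Otherwise $|v_i|\le1+r\beta_i^m\le2r\beta_i^m/\eta$. Thus $v\in\eta^{-1}K$, and so
$$\Psi_J(x)\in2\eta^{-1}Z_\alpha.$$

The body $2\eta^{-1}Z_\alpha$ is a sum of symmetric segments with directions in $\mathcal V$. Each of its facets is therefore parallel to a member of $\mathcal P$. Hence it is an intersection of slabs $\{z:|u\cdot z|\le b_u\}$, with $u^\perp\in\mathcal P$ and $\|u\|_1=1$. Since $x\notin X_{m,n}$, we have
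$$b_u\ge|u\cdot\Psi_J(x)|>\eta.$$
Every slab thus contains $\eta\mathbf B$, which proves (11).

**Step 3: comparison with $\sigma_m$.** Put $K'=D^mR_n(r)=\frac12K+D^{m-n}\mathbf B$. As $\theta^{n-m}\le\eta^2$, (11) gives, for each contributing pair,
$$\tfrac12Z_\alpha\subset P_\alpha+K'\subset4Z_\alpha.$$
Moreover $|\widetilde\Psi_I(x)-\Psi_I(x)|\le L(r+\theta^m)$, while $r\mathbf B\subset Z_\alpha$ and $\theta^m\mathbf B\subset2Z_\alpha$. Hence
$$\widetilde\Psi_I(x)\in(1+3L)Z_\alpha\subset\tfrac t2(P_\alpha+K').$$
Applying (3) to $\frac t2P_\alpha$ and $\frac t2K'$ yields
$$\lambda_{tP_\alpha}\big(\widetilde\Psi_I(x+tR_n(r))\big)=\lambda_{tP_\alpha}\big(\widetilde\Psi_I(x)+tK'\big)\gg\frac{\lambda(K')}{\lambda(Z_\alpha)}.$$
Insert this in (10), and use $\lambda(K)/\lambda(K')=(4r)^d/\lambda(R_n(r))$. ∎

### 4.3. Completion of the proof

Let $q$ be a large constant. We may take $N$ as large as we like. The series $\sum a_n$ diverges on some residue class modulo $q$. In that class choose a finite set $S\subset[N,\infty)$ with
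$$1\le\sum_{n\in S}a_n\le2.$$
For $n\in S$ we have
$$\sum_{m\in S,\ m<n}\eta_{m,n}\ll\theta^{q/2}+\theta^{N/2}.$$
So, for $q$ and $N$ large, Lemma 6 applies to all pairs $m<n$ in $S$, and
$$\mu_n\Big(\bigcup_{m\in S,\ m<n}X_{m,n}\Big)\le\kappa a_n\lambda(Q).\tag{12}$$

Put $\sigma=\sum_{m\in S}\sigma_m$, which has mass $\ll\lambda(Q)$. For $\Lambda>0$ consider the open set
$$Y_n=\{x:\ \sigma(x+tR_n(r))>\Lambda\,\lambda(R_n(r))\text{ for some }0<r\le1\}.$$
Any compact subset of $Y_n$ is covered by finitely many boxes $x_j+tR_n(r_j)$ satisfying this inequality. Select a disjoint subfamily greedily, in order of decreasing $r_j$. Because the shapes $R_n(r)$ are nested, the selected boxes, enlarged by the factor $3$, still cover the compact set. By (9) and inner regularity,
$$\mu_n(Y_n)\ll a_n\sigma(\mathbb R^d)/\Lambda\ll a_n\lambda(Q)/\Lambda.$$
Fix $\Lambda$, independently of $Q$, so that $\mu_n(Y_n)\le\kappa a_n\lambda(Q)$.

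Let
$$G_n=Q\setminus\Big(Y_n\cup\bigcup_{m\in S,\ m<n}X_{m,n}\Big).$$
By (7) and (12), $\mu_n(G_n)\ge\kappa a_n\lambda(Q)$. For $x\in G_n$ and $0<r\le1$, Lemma 6 and (8) give
$$\sum_{m\in S,\ m\le n}\mu_m(B(x,r))\ll\Lambda r^d+f(r)\ll f(r).$$

By Lemma 2, the measure $\mu=\sum_{n\in S}\mu_n|_{G_n}$ satisfies $\mu(B(x,r))\ll f(r)$ for all $x$ and $r\le1$. It is absolutely continuous, is carried by $Q\cap\bigcup_{n\ge N}A_n^\circ$, and has mass at least $\kappa\lambda(Q)$. After dividing by a constant, Lemma 1 shows that $W$ is $f$-full. This proves Theorem A. ∎

**Remark (some shape hypothesis is necessary).** Take $d=1$, $\beta=2$, $h_n=0$ and $f(r)=r^s$ with $0<s<1$. Let $n_k=2^k$, and define $\psi_k$ by $2^{n_k}(\psi_k2^{-n_k})^s=k^{-2}$. For $n_{k-1}<n\le n_k$ let $E_n$ be the open set $T^{-(n_k-n)}(0,\psi_k)$.

Then $A_n=A_{n_k}$, so $\mathcal H^s(W)=0$. On the other hand, §3.2, together with (7) and (8) at time $n_k$, gives $c_n\gg\mathcal H^s_\infty(A_{n_k})\gg k^{-2}$. Hence $\sum c_n=\infty$.

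## 5. Proofs of the corollaries

**Corollary 1.** The box $E_n=\prod_i(-\psi_i(n),\psi_i(n))$ is solid, so Theorem A applies. It is also a convex set, so (5) holds. It remains to note that, for $0<\psi\le1$,
$$\min(1,r\beta^n)\Big(1+\frac{\psi}{r\beta^n}\Big)\asymp\min(1,\psi+r\beta^n).\qquad∎$$

**Corollary 2.** Take $h_n=0$ and use (5). By John's theorem, $\lambda(D^{-n}E_n+r\mathbf B)\asymp\prod_i(r+s_{n,i})$. ∎

**Corollary 3.** The hypothesis gives $g(r)\ll\log^C(e/r)$ for some $C$, so hyperplanes are $\mathcal H^f$-null. Outside countably many hyperplanes, $T^nx-h_n(x)\in(-1,1)^d$ for all $n$. We may therefore apply Theorem A to the solid sets
$$E_n=\Big\{y\in(-1,1)^d:\prod_i|y_i|<\psi\Big\},\qquad\psi=\psi(n).$$
Both $E_n$ and $E_n+\psi\mathbf B$ have volume $\asymp\psi\log^{d-1}(1/\psi)$. Put $\rho=\psi b^{-n}$ and $u_n=g(\rho)\lambda(E_n)$. Covering by balls of radius $\rho$ gives
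$$c_n\ll F_n(\rho)\rho^{-d}\Delta^{-n}\lambda(E_n+\psi\mathbf B)\ll u_n.$$

For the converse, indices with $\psi<b^{-n}$ have $u_n\ll\psi^{1/2}\le b^{-n/2}$ and can be ignored. For the other indices, $g(\rho)\le g(b^{-2n})\ll g(\theta^n)$.

Spread mass $\min(1,u_n)$ uniformly on $E_n$. The density is at most $g(\rho)$. So for $r\le\theta^n$ each box $y+rD^n\mathbf B$ has mass $\ll g(r)\prod_i\min(1,r\beta_i^n)=F_n(r)$. For $\theta^n<r\le1$ the same bound holds, because $F_n(r)=g(r)\ge g(1)$. Hence $c_n\gg\min(1,u_n)$. Thus $\sum c_n$ and $\sum u_n$ converge or diverge together. ∎

## 6. Proof of Theorem B

### Part 1

For a symmetric convex body $K$ and $n\ge0$, put $H_n(K)=\pi(M^{-n}\mathbb Z^d+K)$. We use three elementary facts.

* $\lambda(H_n(K))=\lambda(\pi(M^nK))$, since $M^n$ preserves Haar measure.
* $H_n(K)+H_m(K')=H_n(K+K')$ for $m\le n$.
* $\lambda(H_n(tK))\ll t^d\lambda(H_n(K))$ for $t\ge1$, since $tK$ is covered by $O(t^d)$ translates of $K$.

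Write $\psi_n=\psi(n)$, and choose $w_n\in\mathbb T^d$ with $M^nw_n=z_n$. The open set
$$A_n=\{x:\operatorname{dist}(M^nx,z_n)<\psi_n\}$$
is contained in $w_n+H_n(\psi_nM^{-n}\mathbf B)$ and has the same measure. Its $r$-neighbourhood has measure at most $v_n(r)$. So $A_n$ is covered by $O(v_n(r)r^{-d})$ sets of diameter at most $r$, which proves the convergence case.

Now assume divergence. Since $M^{-1}$ has spectral radius less than $1$, there are $\theta\in(0,1)$ and a symmetric convex body $\mathbf B'\supset\mathbf B$ with $M^{-1}\mathbf B'\subset\theta\mathbf B'$. Put
$$K_{n,r}=\psi_nM^{-n}\mathbf B'+r\mathbf B',\qquad A_n(r)=w_n+H_n(K_{n,r}),\qquad V_n(r)=\lambda(A_n(r)).$$
Then $V_n(r)\asymp v_n(r)$. So the numbers $a_n=\min\big(1,\inf_{r\le1}g(r)V_n(r)\big)$ have divergent sum.

Let $\mu_n=a_n\lambda_{A_n}$. By (1) and the three facts above, for $m\le n$ and any symmetric convex body $K$,
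$$\mu_n(x+H_m(K))\ll a_n\frac{\lambda(H_m(K))}{\lambda\big(H_n(K+\psi_nM^{-n}\mathbf B)\big)}.\tag{13}$$
Taking $m=0$ and $K=r\mathbf B$ gives $\mu_n(B(x,r))\ll a_nr^d\,1_{A_n(r)}(x)/V_n(r)$. Therefore, for $0<r\le1$,
$$\mu_n(B(x,r))\ll\varphi_n(x)f(r),\quad\text{where}\quad \varphi_n=\sup_{r=2^{-j},\,j\ge0}\frac{a_n1_{A_n(r)}}{g(r)V_n(r)}\le1.\tag{14}$$

Next let $m<n$ and $K=K_{m,r}$. We have $M^{-1}K\subset\theta K$. Hence $M^nK\supset\ell M^mK$, where $\ell=\lfloor\theta^{m-n}\rfloor$.

Kneser's theorem [10] states that $\lambda(X+Y)\ge\min(1,\lambda(X)+\lambda(Y))$ for nonempty compact $X,Y\subset\mathbb T^d$. The set $\pi(\ell M^mK)$ is the $\ell$-fold sum of $\pi(M^mK)$, so $\lambda(H_n(K))\ge\min(1,\ell V_m(r))$. Now (13) yields
$$\mu_n(A_m(r))\ll a_n\big(V_m(r)+\theta^{n-m}\big).\tag{15}$$

Split the supremum defining $\varphi_m$ into two parts. The sets $A_m(r)$ are nested and $\varphi_m\le1$. So, by (15), the radii with $V_m(r)\le\theta^{n-m}$ together contribute $O(a_n\theta^{n-m})$ to $\int\varphi_m\,d\mu_n$. Each other dyadic radius $r$ contributes $O(a_ma_n/g(r))$. Since $\sum_j1/g(2^{-j})<\infty$,
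$$\int\varphi_m\,d\mu_n\ll a_n(a_m+\theta^{n-m}).$$

Given $N$, choose a finite $S\subset[N,\infty)$ with $1\le\sum_Sa_n\le2$. By Markov's inequality, for a large constant $\Lambda$ the sets
$$G_n=\Big\{x:\sum_{m\in S,\ m<n}\varphi_m(x)\le\Lambda\Big\}$$
satisfy $\mu_n(G_n)\ge a_n/2$. By (14) and Lemma 2, the measure $\mu=\sum_{n\in S}\mu_n|_{G_n}$ has mass at least $1/2$ and satisfies $\mu(B(x,r))\ll f(r)$.

The measure $\mu$ is invariant under translation by $M^{-N}\mathbb Z^d$. Its periodic lift therefore gives each tile $M^{-N}(z+[0,1)^d)$, $z\in\mathbb Z^d$, mass at least half its volume. The diameters of these tiles tend to $0$. So for any cube $Q\subset(0,1)^d$ and all large $N$ we have $\mu(Q)\ge\lambda(Q)/4$. Lemma 1, applied with a constant multiple of $\mu|_Q$, proves part 1.

### Part 2

Write $M=M_sM_u$, where $M_s$ and $M_u$ are commuting rational matrices, $M_s$ is semisimple and $M_u$ is unipotent. The norms of $M_u^{\pm n}$ grow polynomially. So replacing $M$ by $M_s$ changes $v_n(r)$ by a factor $n^{O(1)}$, and it suffices to prove the formula for $M_s$.

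As a module for $M_s$, we have $\mathbb Q^d\cong\bigoplus_j\mathbb Q[X]/(p_j)$, with $M_s$ acting as multiplication by $X$. The lattice $\mathbb Z^d$ is commensurable with $\bigoplus_j\mathbb Z[X]/(p_j)$. Passing to a commensurable lattice changes the measure of the projection of a set by a bounded factor, so we may use this direct sum.

On the $j$th summand take as coordinates the evaluations $x_\xi$ at the roots $\xi$ of $p_j$, where $x_{\bar\xi}=\overline{x_\xi}$. The body $\psi_n\mathbf B+rM_s^n\mathbf B$ lies between two constant multiples of $\prod_j\Pi_j$, where
$$\Pi_j=\{x:|x_\xi|\le t_\xi\text{ for all roots }\xi\text{ of }p_j\},\qquad t_\xi=\psi_n+r|\xi|^n.$$
The volume of $\Pi_j$ is $\asymp\prod_\xi t_\xi$. So its projection to the $j$th torus has measure $\ll\min(1,\prod_\xi t_\xi)$.

A nonzero lattice point in the $j$th summand satisfies $\prod_\xi|x_\xi|\ge1$, since this product is the absolute norm of a nonzero algebraic integer. Hence $\Pi_j$ projects injectively if $\prod_\xi(2t_\xi)\le1/2$. If this inequality fails, shrink $\Pi_j$ homothetically until equality holds. In either case the projection has measure $\gg\min(1,\prod_\xi t_\xi)$. Multiplying over $j$ proves part 2.

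### Part 3

Let $N_\tau(\rho)$ be the sum over $j$ in the statement, and let $\gamma(\tau)=\sup_{\rho>0} N_\tau(\rho)/\rho$. Put $\rho_0=\frac12\min_\xi\log|\xi|$. The function $N_\tau(\rho)$ is nondecreasing and $d$-Lipschitz in $\tau$, and it vanishes for $\rho\le2\rho_0$. So $\gamma$ is continuous, with values in $[0,d]$.

Write $\psi_n=e^{-n\tau_n}$ and $r=e^{-n\rho}$, and let $f(r)=r^s$ with $0<s<d$. By part 2,
$$g(r)v_n(r)=n^{O(1)}\exp\big(n[(d-s)\rho-N_{\tau_n}(\rho)]\big).$$

If $d-s<\gamma(\tau)$, a suitable fixed $\rho$ makes this exponentially small for all large $n$. By part 1, $\mathcal H^s(W_M)=0$.

If $d-s>\gamma(\tau)$, pass to a subsequence along which $\tau_n\to\tau$. For large $n$ in this subsequence, the displayed quantity is at least $1$ for all $\rho\ge\rho_0$. For $0\le\rho<\rho_0$ and large $n$ we have $rM^n\mathbf B\supset\mathbf B$, so $v_n(r)=1$ and again $g(r)v_n(r)\ge1$. The series therefore diverges, and $\mathcal H^s(W_M)=\infty$.

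Hence $\dim_HW_M=d-\gamma(\tau)$. ∎

## References

1. M. Coons, M. Hussain, B.-W. Wang, *A dichotomy law for the Diophantine properties in β-dynamical systems*, Mathematika 62 (2016); arXiv:1604.00747.
2. K. Falconer, *Sets with large intersection properties*, J. London Math. Soc. 49 (1994).
3. Y. He, *Dichotomy laws for the Hausdorff measure of shrinking target sets in β-dynamical systems*, arXiv:2411.16045.
4. Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.
5. Y. He, *Shrinking parallelepiped targets for β-dynamical systems*, arXiv:2311.01031.
6. R. Hill, S. Velani, *The shrinking target problem for matrix transformations of tori*, J. London Math. Soc. 60 (1999).
7. Z.-N. Hu, J. Huang, B. Li, *Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory*, arXiv:2610.19546.
8. Z.-N. Hu, J. Huang, B. Li, J. Wu, *Dimension theory of inhomogeneous Diophantine approximation with matrix sequences*, arXiv:2512.14342.
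9. Z.-N. Hu, T. Persson, W. Wu, Y. Zhang, *On shrinking targets for linear expanding and hyperbolic toral endomorphisms*, arXiv:2405.02582.
10. M. Kneser, *Summenmengen in lokalkompakten abelschen Gruppen*, Math. Z. 66 (1956).
11. B. Li, L. Liao, S. Velani, E. Zorin, *The shrinking target problem for matrix transformations of tori: revisiting the standard problem*, arXiv:2208.06112.
12. B. Li, L. Liao, S. Velani, B. Wang, E. Zorin, *Diophantine approximation and the mass transference principle: incorporating the unbounded setup*, arXiv:2410.18578.
13. A. Rényi, *Representations for real numbers and their ergodic properties*, Acta Math. Acad. Sci. Hungar. 8 (1957).
14. B. Wang, J. Wu, *Mass transference principle from rectangles to rectangles in Diophantine approximation*, Math. Ann. 381 (2021).
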